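\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\title{Integrable sigma models with $\theta=\pi$ for all simply-laced groups, and their instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $SU(N)/SO(N)$ and $O(2P)/O(P)\times O(P)$ sigma models flow to level-one WZW theories when $\theta=\pi$. This result is extended to every simply-laced group, which adds the models on $E_6/Sp(8)$, $E_7/SU(8)$ and $E_8/SO(16)$. I give the $S$ matrices at $\theta=0$ and $\pi$, and solve the coupled Bethe equations in a large background field of arbitrary generic direction. The solution reproduces the whole one-loop energy and yields the exact mass gap. The energies of the massive and massless theories agree to all orders of perturbation theory, and I find their leading difference in closed form. I then compute the contribution of one ${\bf Z}_2$ instanton from the action. The two results coincide, with no adjustable parameter. One consequence is an exact formula for the dependence of the vacuum energy on $\theta$.
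\end{abstract}

\section{Introduction}

A topological term leaves no trace in Feynman diagrams, and yet it can decide whether a field theory has a gap. The standard example is the sphere sigma model, which is massive at $\theta=0$ and flows to the $SU(2)_1$ Wess-Zumino-Witten (WZW) model at $\theta=\pi$ \cite{Haldane}. Both theories are integrable, and the flow is described by an exact $S$ matrix for massless particles \cite{ZZ,FOZ}.

Fendley generalized this picture to the $SU(N)/SO(N)$ and $O(2P)/O(P)\times O(P)$ models \cite{F1}. For each he proposed a massive and a massless $S$ matrix. He showed that, for one special direction of a background field, the two give the same perturbative expansion of the energy, with the correct ratio of beta-function coefficients. He later computed the central charges \cite{F2}. Mari\~no, Miravitllas and Reis \cite{MMR} extracted the exponentially small terms from the same integral equations, and found terms which change sign between the two theories. Massive $S$ matrices for two other classical series were proposed in \cite{Bab}, and deformations of $SU(N)/SO(N)$ and its relatives have recently been studied in \cite{ABKL}.

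These results leave an important gap. Equality of the perturbative expansions shows that two scattering theories differ by something non-perturbative. To see that this something is the theta term, one should compare the difference with an instanton computation. To my knowledge this has not been done; even for the sphere it is posed as an open problem in \cite{BBV}. At higher rank there is an obstacle. The field used in \cite{F1,MMR} leaves a non-abelian subgroup unbroken, so part of the theory stays strongly coupled. A generic field cures this, but then every species of particle enters the ground state, each with its own Fermi rapidity, and the usual Wiener-Hopf method does not apply.

In this paper I solve that problem for any simply-laced group $G$, including three exceptional models not treated in \cite{F1,F2,MMR}. Let $h$ be the Coxeter number, $\Lambda$ the $\overline{\rm MS}$ scale, and $E_\theta(A)$ the energy density in a field $A$ in the Cartan subalgebra. Put $L=\ln(|A|/\Lambda)$. The main result is that for $h>2$ and large generic $A$,
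\begin{equation}
E_\pi(A)-E_0(A)\simeq\frac{4h^2}{\pi^2}\,e^{-1-h/2}\,\Lambda^h\,L^{1-h/2}\,\cJ(A).
\label{main}
\end{equation}
The function $\cJ$ is defined in (\ref{J}) below. For $SU(N)$, with $A={\rm diag}(A_1,\dots,A_N)$, it is an integral over the complex plane,
\begin{equation}
\cJ(A)=\int\frac{d^2X}{|X-A_1|\cdots|X-A_N|}.
\label{JN}
\end{equation}
I derive (\ref{main}) from the action, and independently from the $S$ matrices. The latter give only $E_\theta(A)-E_\theta(0)$, and the additive constant in the comparison determines
\begin{equation}
E_\pi(0)-E_0(0)=\frac{1}{4h}\tan\frac{\pi}{h}\;\sum_a m_a^2 ,
\label{vac}
\end{equation}
where the $m_a$ are the masses of the multiplets at $\theta=0$.

The status of these results is the usual one in this subject. The $S$ matrices are proposed and then tested; they are not derived from a rigorous construction of the field theory. The tests use the standard hypotheses of the thermodynamic Bethe ansatz, matched asymptotic expansions, and the semiclassical approximation at weak coupling.

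Section 2 defines the models and section 3 gives their $S$ matrices. In section 4 I compute the energy from the $S$ matrices and compare it with perturbation theory. Section 5 contains the instanton computation. In section 6 I discuss the central charges and the low-energy fixed points.

\section{The models}

Let $G$ be compact, simple, simply connected and simply laced, of rank $r$, and put $\Delta=1/h$. The roots obey $\alpha^2=2$. The simple roots are $\alpha_a$ and the fundamental weights are $\mu_a$. Let $H$ be the subgroup fixed by the involution which acts as $-1$ on the Cartan subalgebra. The spaces $G/H$ have dimension $r(h+2)/2$. Omitting discrete quotients in $H$, they are
\begin{center}
\begin{tabular}{c|ccccc}
$G$&$SU(N)$&$Spin(2P)$&$E_6$&$E_7$&$E_8$\\ \hline
$H$&$SO(N)$&$SO(P)\times SO(P)$&$Sp(8)$&$SU(8)$&$SO(16)$\\
$h$&$N$&$2P-2$&12&18&30\\
$\dim G/H$&$(N-1)(N+2)/2$&$P^2$&42&70&128
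\end{tabular}
\end{center}
Write the Lie algebra as $\mathfrak h\oplus\mathfrak p$. The tangent space $\mathfrak p$ is spanned by the Cartan subalgebra and a unit vector $p_\alpha$ for each pair of roots $\pm\alpha$. The algebra $\mathfrak h$ is spanned by unit vectors $k_\alpha$, with $[A,p_\alpha]=(\alpha\cdot A)k_\alpha$. In terms of a field $\Omega\in G$, the action is
\begin{equation}
S=\frac1{2g}\int d^2x\,\big|(\Omega^{-1}\partial_\mu\Omega)_{\mathfrak p}\big|^2 .
\label{action}
\end{equation}

Two facts about roots will be used repeatedly. The first is $\sum_{\alpha>0}(\alpha\cdot A)\alpha=hA$. The second is that for each root $\alpha$ there are $2h-4$ roots with $\beta\cdot\alpha=1$, forming $h-2$ pairs $(\beta,\alpha-\beta)$. Thus under the $su(2)$ spanned by $\alpha,p_\alpha,k_\alpha$, the algebra splits into one triplet, $2h-4$ doublets, and singlets. On the wall $\alpha\cdot A=0$ I define
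$$\Pi_\alpha(A)={\prod_\beta}'\,|\beta\cdot A| ,$$
where the prime means that one root is taken from each pair. A field is called generic if it lies on no wall.

The Ricci tensor of $G/H$ is $h\,\delta_{ij}$. The contraction of $R_{iklm}R_{jklm}$ with $A_iA_j$ is $-\sum_{\alpha>0}(\alpha\cdot A)^2\,{\rm tr}_{\mathfrak p}({\rm ad}\,k_\alpha)^2$. The triplet contributes $-4$ to this trace and the doublets $-(h-2)$, so $R_{iklm}R_{jklm}=h(h+2)\delta_{ij}$. The two-loop beta function \cite{Friedan} is therefore $d(1/g)/d\ln\mu=h/2\pi+h(h+2)g/8\pi^2$, and $\Lambda$ is defined by
\begin{equation}
\frac{2\pi}{h\,g(\mu)}=\ln\frac\mu\Lambda+\Big(\frac12+\Delta\Big)\ln\ln\frac\mu\Lambda+o(1).
\label{running}
\end{equation}

For $h>2$ one has $\pi_2(G/H)=\pi_1(H)={\bf Z}_2$, so $\theta$ is $0$ or $\pi$. The $su(2)$ of any root sweeps out a totally geodesic two-sphere of curvature $2$, which generates $\pi_2$ (see e.g.\ \cite{BRS}). In the exceptional models $H$ is simple, so the non-local charges are free of anomalies \cite{AFG} and the scattering should factorize. For the conserved charges of the orthogonal series, see \cite{EKMY}.

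\section{The particles and their scattering matrices}

I denote rapidity by $u$. The kernel of an amplitude $S(u)$ means the Fourier transform of $(2\pi i)^{-1}\partial_u\ln S$, a function of $x=\pi\Delta\omega$. Let $\cI$ be the incidence matrix of the Dynkin diagram, and define the $r\times r$ matrix
$$C=2\cosh x-\cI .$$
There is one multiplet for each node, and the masses obey $\sum_b\cI_{ab}m_b=2\cos(\pi\Delta)\,m_a$.

Two known objects are needed. The first is the minimal diagonal $S$ matrix $X^{ab}$, whose kernel is $1-2\cosh x\,C^{-1}$ \cite{ZADE}. The second is the matrix $S_0^{ab}$ acting on the product $W_1^a\otimes W_1^b$ of fundamental representations of the Yangian \cite{ORW}. It obeys the Yang-Baxter equation, unitarity and crossing (up to constant phases, which play no role here). Its amplitude on highest-weight states has kernel $e^{-|x|}C^{-1}$. The Gross-Neveu $S$ matrix is $XS_0$, and that of the principal chiral model is $XS_0\otimes S_0$.

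At $\theta=\pi$ I follow the pattern of \cite{F1}. There are massless left and right movers in each $W_1^a$, with energies $m_ae^{\mp u}/2$, and
\begin{equation}
S^{ab}_{LL}=S^{ab}_{RR}=X^{ab}S_0^{ab},\qquad S^{ab}_{LR}=S_0^{ab}.
\label{Spi}
\end{equation}

At $\theta=0$ the particles have mass $m_a$ and form the Kirillov-Reshetikhin representation $W_2^a$ of highest weight $2\mu_a$ \cite{KR}. The lightest multiplets are ${\bf 351}'$ and its conjugate for $E_6$, ${\bf 1463}$ for $E_7$, and ${\bf 27000}+{\bf 248}+{\bf 1}$ for $E_8$. One obtains $W_2^a$ by fusing two copies of $W_1^a$ at rapidities $u\pm i\pi\Delta$. I take
\begin{equation}
S^{ab}(u)=X^{ab}(u)^2\;S_0^{ab}(u+2\pi i\Delta)\,S_0^{ab}(u)\,S_0^{ab}(u)\,S_0^{ab}(u-2\pi i\Delta)\Big|_{W_2^a\otimes W_2^b},
\label{S0}
\end{equation}
where the four factors act on the four pairs of constituents. Fusion \cite{KRS} preserves the Yang-Baxter equation, unitarity and crossing, and $X^2$ is a CDD factor.

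The fused product has kernel $4\cosh^2x\,e^{-|x|}C^{-1}-1$ on highest-weight states. The $-1$ arises because $S_0^{aa}$ contains the factor $(u-2\pi i\Delta)/(u+2\pi i\Delta)$, whose shifted zero and pole cancel at $u=0$. Adding the kernel of $X^2$ shows that (\ref{S0}) has kernel $1-\cK$, with
\begin{equation}
\cK=2e^{-|x|}\sinh(2|x|)\,C^{-1}.
\label{K}
\end{equation}
For the classical groups the $11$ entry of $\cK$ is the corresponding kernel in \cite{F1}. I have not analyzed the higher-order poles of (\ref{S0}) for the exceptional groups. The evidence for (\ref{Spi}) and (\ref{S0}) is the set of tests in the next three sections.

\section{Matching perturbative expansions}

Add $-A\cdot Q$ to the Hamiltonian, where $Q$ is the vector of Cartan charges, and take all $\alpha_a\cdot A>0$. All limits are taken with the direction of $A$ fixed. Because $A$ lies in $\mathfrak p$, the classical energy is $-A^2/2g$. The fluctuation along $p_\alpha$ gets the mass $\alpha\cdot A$. Only $r$ abelian Goldstone modes remain massless, so the theory is weakly coupled at all scales. A mode of mass $M$ contributes $M^2(1-\ln M^2/\mu^2)/8\pi$ in the $\overline{\rm MS}$ scheme, and (\ref{running}) gives
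\begin{equation}
E(A)=-\frac1{4\pi}\sum_{\alpha>0}(\alpha\cdot A)^2\left[\ln\frac{\alpha\cdot A}{\Lambda}+\Big(\frac12+\Delta\Big)\ln L-\frac12\right]+o(A^2).
\label{pert}
\end{equation}
The $S$ matrices must reproduce this function of $r$ variables with only one free constant, the ratio $m_1/\Lambda$.

\subsection{Massive particles}

I make the customary assumption that only the highest-weight state of each multiplet enters the ground state, and that it fills an interval $|u|<B_a$. Write its dressed energy as $\epsilon_a^+-\epsilon_a^-$, where $\epsilon_a^+$ is supported on this interval and $\epsilon_a^-$ outside it. Both vanish at $\pm B_a$. The Bethe equations and the energy are
\begin{gather}
(\cK*\epsilon^+)_a-\epsilon^-_a=2\mu_a\cdot A-m_a\cosh u ,\label{BA}\\
E_0(A)-E_0(0)=-\frac1{2\pi}\sum_am_a\int du\,\epsilon_a^+\cosh u .\label{BAE}
\end{gather}
Let $m\partial_m$ rescale all the masses. Applying it to (\ref{BA}) shows that the densities of particles and holes, which obey $\cK*\rho+\bar\rho=m\cosh u/2\pi$, are
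\begin{equation}
\rho_a=-\frac1{2\pi}m\partial_m\epsilon_a^+,\qquad\bar\rho_a=\frac1{2\pi}m\partial_m\epsilon^-_a .
\label{rho}
\end{equation}

At large field the $B_a$ are all within $O(1)$ of some large $B\sim L$, but their differences do not go to zero. I solve (\ref{BA}) near the edge of the seas and in their bulk, and match the two solutions, as was done for a single sea in \cite{Volin}.

\bigskip\noindent{\it The edge.}
The bulk solution found below is a semicircle at leading order, so it grows as $\sqrt{B-u}$ away from the right edge. Acting with $\cK$ on the difference between the semicircle and this square root gives just the constant $2\mu_a\cdot A$ near the edge. The edge problem is therefore
$$\cK*\epsilon^+-\epsilon^-=-me^u/2,$$
with $\epsilon^+_a$ supported on $u<B_a$ and growing as a square root.

Put $z=e^{hu}$, $z_a=e^{hB_a}$, and $\hat f(s)=\int_0^\infty dz\,z^{s-1}f$, so that $s=i\Delta\omega$ and $C=2\cos\pi s-\cI$. Then $\hat\epsilon^+$ is analytic for $\re s>0$. The function $\hat\epsilon^-$ is analytic for $\re s<0$, apart from a pole at $s=-\Delta$ due to $\epsilon_a^-\simeq m_ae^u/2$. The edge equation says that $\cK\hat\epsilon^+=\hat\epsilon^-$ for imaginary $s$. Define
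$$\gamma(s)=\frac{\Gamma(\frac12+s)\,e^{s}s^{-s}}{\sqrt{2\pi}} .$$
This has no zeros or poles for $\re s>0$ and tends to $1$ at infinity there. On the imaginary axis it obeys $\gamma(s)\gamma(-s)=e^{\pi|s|}/2\cos\pi s$. Now define $P_a$ and $Q_a$ by
\begin{equation}
\hat\epsilon_a^+=\frac{\gamma(s)}{\sqrt s}\,\hat P_a,\qquad
\hat\epsilon_a^-=\frac{2}{\gamma(-s)\sqrt{-s}}\,\hat Q_a .
\label{PQ}
\end{equation}
These are one-sided convolutions, so $P_a$ is supported on $z<z_a$ and $Q_a$ on $z>z_a$, {\it whatever the values of the $z_a$}. Both vanish as square roots at $z_a$, and $P_a(0)$ is finite. The edge equation becomes
\begin{equation}
-\sin(\pi s)\,\hat P=C\,\hat Q .
\label{edge}
\end{equation}

To solve it, define the vector $Y$ by $\alpha_a\cdot Y=P_a(0)$, and choose signs $\eta_a$ which are opposite on adjacent nodes. Let
$$\psi_a(z)=\mu_a\cdot Y-\frac z\pi\int_{z_a}^\infty\frac{Q_a(z')\,dz'}{z'(z'-z)},\qquad
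\varphi(z)=\sum_a\psi_a(\eta_az)\,\alpha_a ,$$
so that $\varphi(0)=Y$. The Mellin transforms of $\psi_a(-z)$ and $\re\psi_a(z)$ are $-\hat Q_a/\sin\pi s$ and $-\hat Q_a\cot\pi s$. Equation (\ref{edge}) thus states that
$$\re\alpha_a\cdot\varphi(\eta_az)=P_a(z)\qquad(z>0).$$
In particular $\re\varphi$ is orthogonal to $\alpha_a$ on the $a$th cut, while the jump across this cut is along $\alpha_a$. Overlapping cuts belong to orthogonal roots. The values of $\varphi$ on the two sides of the real axis are therefore related by Weyl reflections.

Let $U_1,\dots,U_r$ be the basic Weyl-invariant polynomials. The last has degree $h$ and the others have smaller degree. Each $U_j(\varphi(z))$ is entire, and $\varphi$ grows as $|z|^\Delta$. By Liouville's theorem,
\begin{equation}
U_j(\varphi)=U_j(Y)\quad(j<r),\qquad U_r(\varphi)=U_r(Y)+\kappa z .
\label{curve}
\end{equation}
The constant $\kappa\neq0$ does not depend on $Y$. It is fixed by the asymptotics $\psi_a(-z)\simeq M_az^\Delta$, where the pole of (\ref{PQ}) at $s=-\Delta$ gives
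\begin{equation}
m_a=4\sqrt h\,\sin(\pi\Delta)\,M_a/\gamma(\Delta).
\label{mM}
\end{equation}
The Fermi points are the branch points of the algebraic curve (\ref{curve}). For $SU(N)$ this curve appeared, by a different route, in the solution of the Coqblin-Schrieffer impurity in a general field \cite{BLT}. The arrangement of the cuts is familiar from ADE matrix models \cite{Kostov}, and (\ref{curve}) is also the weak-coupling limit of a Seiberg-Witten curve \cite{MW}.

For the matching I need the numbers $\ell_a$ defined by
\begin{equation}
\hat P_a(s)=(\alpha_a\cdot Y)\left(s^{-1}+h\ell_a+O(s)\right).
\label{ell}
\end{equation}
They can be found without locating the branch points. Consider the equations
\begin{equation}
(\xi\cdot\partial_Y)^2F=s\sum_{\alpha>0}\frac{(\alpha\cdot\xi)^2}{\alpha\cdot Y}\,\alpha\cdot\partial_YF\qquad\hbox{for all }\xi .
\label{twisted}
\end{equation}
Dubrovin showed that this system is compatible, and that if $F$ solves it then $\partial F/\partial U_r$ solves it with $s$ replaced by $s-1$ (Proposition 3.3 and Lemma 3.6 of \cite{Dub}; see also \cite{FS}). The components of $Y$ solve it with $s=0$. By (\ref{curve}), the coefficient of $z^k$ in $\varphi$ then solves it with $s=-k$. Hence $\varphi$ solves it with $s$ replaced by $-z\partial_z$, and so $\hat P_a(s)$ solves (\ref{twisted}) as written.

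Insert (\ref{ell}) and integrate the terms of order $s^0$. The result is
\begin{equation}
h\,\ell_a\;\alpha_a\cdot Y=\sum_{\alpha>0}(\alpha_a\cdot\alpha)(\alpha\cdot Y)\ln\frac{\alpha\cdot Y}{\lambda},
\label{ellsol}
\end{equation}
up to a linear function of $Y$; a constant is excluded by scaling. To fix this function, let $Y$ approach a general point of the $a$th wall. There $(\alpha_a\cdot\varphi)^2$ is analytic in $z$ near $0$. Its derivative does not vanish, because the discriminant $\prod_\alpha\alpha\cdot Y$ is an irreducible polynomial in the $U_j$ which depends on $U_r$. Thus $z_a\to0$, $P_a\simeq(\alpha_a\cdot Y)\sqrt{1-z/z_a}$, and $h\ell_a\simeq\ln(4z_a/e^2)$.

Both sides of (\ref{ellsol}) therefore vanish on the wall. The linear function is then a multiple of $\alpha_a\cdot Y$, and can be absorbed in $\lambda$. Comparing the terms of first order in $\alpha_a\cdot Y$ gives
\begin{equation}
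z_a\simeq\tfrac14\,(e/\lambda)^h\,(\alpha_a\cdot Y)^2\,\Pi_{\alpha_a}(Y).
\label{wall}
\end{equation}
Since (\ref{curve}) is Weyl invariant and all roots are Weyl conjugate, $\lambda$ is the same for all $a$. This establishes (\ref{ellsol}). From now on I normalize $U_r$ so that $\kappa=(\lambda/e)^h$. By (\ref{wall}) this means
\begin{equation}
\left|\partial(\alpha\cdot Y)^2/\partial U_r\right|=4/\Pi_\alpha(Y)\qquad\hbox{on the wall }\alpha\cdot Y=0 .
\label{norm}
\end{equation}
For $SU(N)$ it gives $U_r=\pm\det Y$.

\bigskip\noindent{\it The bulk.}
For $B-|u|\gg1$ the mass term is negligible and $\cK$ can be expanded at small $\omega$. Equation (\ref{BA}) becomes $|\omega|(1-\pi\Delta|\omega|+\dots)\,\epsilon_a^+=b_a$, where $b_a=h\,\alpha_a\cdot A/2\pi$. Through relative order $1/B$ its solution is
\begin{equation}
\epsilon_a^+=b_a\,\re\left[\sqrt{B^2-u^2}+iu+\frac{B\,d_a+\Delta\,u\ln\frac{u-B}{u+B}}{\sqrt{B^2-u^2}}\right],
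\label{bulk}
\end{equation}
with constants $d_a$ to be determined. To verify this, note that the bracket is a function $F$ which is analytic and decaying in the upper half plane, so that $|\omega|\,\re F=\im F'$. Its behavior at large $u$ gives $\int\epsilon_a^+du\simeq\frac\pi2b_a\,[B^2+2B(d_a-2\Delta)]$.

For $1\ll y=B-u\ll B$, the bulk solution is
$$b_a\sqrt{2B}\left[y^{1/2}+\tfrac12y^{-1/2}\Big(d_a+\Delta\ln\frac y{2B}\Big)\right].$$
In the same region the edge solution follows from (\ref{PQ}), (\ref{ell}) and $\sqrt2\,\gamma(s)=1-s\ln s+s\,[1+\Gamma'(\frac12)/\Gamma(\frac12)]+\dots$. It is
$$(\alpha_a\cdot Y)\sqrt{2h/\pi}\left[y^{1/2}+\tfrac12y^{-1/2}\big(\ell_a-B+\Delta+\Delta\ln hy\big)\right].$$
The coefficients of $\ln y$ agree, and the other terms require
\begin{equation}
Y\simeq\sqrt{hB/4\pi}\;A,\qquad d_a=\ell_a-B+\Delta+\Delta\ln 2hB .
\label{match}
\end{equation}
To the order kept, $\int\epsilon_a^+du=\frac\pi2b_a(\ell_a-\Delta+\Delta\ln2hB)^2$.

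The charge density $n=-\partial E/\partial A=\sum_a2\mu_a\int\rho_a$ now follows from (\ref{rho}). Since $\lambda$ is proportional to the masses and $-m\partial_mB\simeq1$, one finds $\alpha_a\cdot n=b_a(\ell_a+\frac12+\Delta\ln2hB+o(1))$. With (\ref{ellsol}) and (\ref{match}) this becomes
$$n=\frac1{2\pi}\sum_{\alpha>0}\alpha\,(\alpha\cdot A)\left[\ln\frac{\alpha\cdot A}{\lambda}+\frac12\ln\frac{ehB}{4\pi}+\Delta\ln2hB+o(1)\right].$$
This is minus the gradient of (\ref{pert}) for every generic direction of $A$, provided that
\begin{equation}
\lambda=\sqrt{eh/4\pi}\;(2h)^\Delta\,\Lambda .
\label{lambda}
\end{equation}

\bigskip\noindent{\it The mass gap.}
To relate $\lambda$ to the masses, one value of $Y$ suffices. I use the direction in which all Fermi points coincide, known from the principal chiral model \cite{FKW}. Here $\psi_a=2M_a\cos(\Delta\arccos(-z/2))$. For $z=2\cos t$ this gives $P_a=R_a\sin\Delta t$, with $R_a=4M_a\sin\pi\Delta$. The roots form $r$ orbits of the Coxeter element, and on the $a$th orbit $|\alpha\cdot Y|$ takes the values $R_a\sin x_j$, where $x_j=(2j+1)\pi/2h$ and $j=0,\dots,h-1$ \cite{Dorey}.

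Put $t_k=1/[kh(k^2h^2-1)]$. The Fourier series of $\ln(2\cos t)$ and $\ln(2\sin t)$ give
\begin{gather*}
\ell_a=\frac{\Delta^2}{\sin(\pi\Delta/2)}\int_0^{\pi/2}dt\,\cos(\Delta t)\ln(2\cos t)=2\sum_{k\ge1}t_{2k},\\
\frac2h\sum_j\sin^2x_j\,\ln(2\sin x_j)=\frac12+\sum_{k\ge1}(-1)^kt_k .
\end{gather*}
Since the $\ell_a$ are equal, (\ref{ellsol}) says that $\ell_a$ is the average of $\ln(\alpha\cdot Y/\lambda)$ with weights $(\alpha\cdot Y)^2$. Hence $\ln\lambda$ is the average of $\ln(R_a/2)$ with weights $m_a^2$, plus $\frac12-\sum_kt_k$. Define $\ln\overline m=\sum_am_a^2\ln m_a/\sum_am_a^2$. Then (\ref{mM}) and (\ref{lambda}) yield
\begin{equation}
\frac{\overline m}{\Lambda}=\frac{\sqrt2\,h\,(2/e)^{1/h}}{\Gamma(\frac12+\frac1h)}\;\exp\sum_{k=1}^\infty\frac1{kh(k^2h^2-1)} .
\label{gap}
\end{equation}
The mass ratios are known, so this fixes every mass. For $h=2$ the sum is $\ln2-\frac12$, and one recovers $m=8\Lambda/e$ \cite{HMN}. For the classical series the gap also follows from the single-sea formula of \cite{BNNW}, which is reviewed in \cite{MMR}. What (\ref{gap}) adds is the exceptional cases.

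\subsection{Comparing the energies at $\theta=0$ and $\pi$}

Let $h>2$. In the massless theory the right movers fill $u<B_a$, and $\epsilon_L(u)=\epsilon_R(-u)$. Suppressing the index $a$, and writing convolutions as products, (\ref{Spi}) gives
\begin{gather}
C^{-1}\big(e^{|x|}\epsilon_R^+-e^{-|x|}\epsilon_L^+\big)-\epsilon_R^-=\mu\cdot A-\tfrac12me^{u},\label{BAR}\\
C^{-1}\big(e^{|x|}\epsilon_L^+-e^{-|x|}\epsilon_R^+\big)-\epsilon_L^-=\mu\cdot A-\tfrac12me^{-u},\label{BAL}\\
E_\pi(A)-E_\pi(0)=-\frac1{2\pi}\int du\,e^u\,m\cdot\epsilon_R^+ .\label{BAEpi}
\end{gather}

These equations can be mapped onto the massive ones. Let $\sigma(u)=h/(4\pi\cosh\frac{hu}2)$, whose Fourier transform is $1/2\cosh x$, and define the even function
$$f_a=\frac{e^{|x|}}{2\cosh x}\,(\epsilon^+_R+\epsilon^+_L)_a-\frac12\,\alpha_a\cdot A .$$
The operator $\cK$ annihilates constants, so the sum of (\ref{BAR}) and (\ref{BAL}) is
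\begin{equation}
\cK*f-(\epsilon_R^-+\epsilon_L^-)=2\mu\cdot A-m\cosh u .
\label{f1}
\end{equation}
Next apply $C/2\cosh x=1-\cI\sigma*$ to (\ref{BAL}). This annihilates $me^{-u}$ and gives
\begin{equation}
f=\epsilon_R^++\epsilon_L^--\cI\,\sigma*\epsilon_L^- .
\label{f2}
\end{equation}

Equations (\ref{f1}) and (\ref{f2}) are exact. They say that $f$ solves the massive equation (\ref{BA}), except that for $u>B_a$ it equals $-\cI\sigma*\epsilon_L^-$ instead of zero, and similarly on the left. The support of $\epsilon_L^-$ is a distance $2B$ away, so this term is suppressed by $e^{-hB}$. That is $(\Lambda/|A|)^h$ up to powers of $L$. The perturbative expansions at $\theta=0$ and $\pi$ therefore agree to all orders, for any generic field. No deformation of the kernel is needed for this argument.

To find the difference, multiply (\ref{f2}) by $me^{ku}$, integrate, and let $k\to1$ from above. The last two terms give
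$$\lim_{k\to1}\left(1-\frac{\cos\pi\Delta}{\cos\pi\Delta k}\right)\frac{\sum_am_a^2}{2(k-1)}=-\frac{\pi\Delta}2\tan(\pi\Delta)\sum_am_a^2 .$$
Subtracting (\ref{BAE}) from (\ref{BAEpi}) then yields
\begin{equation}
[E_\pi(A)-E_\pi(0)]-[E_0(A)-E_0(0)]=-\frac{\tan\pi\Delta}{4h}\sum_am_a^2+D(A),
\label{diff}
\end{equation}
where
$$D=-\frac1{2\pi}\int du\,\cosh u\;m\cdot(f-\epsilon^+)=-\int du\,\left[\rho\cdot(\epsilon_R^-+\epsilon_L^-)+\bar\rho\cdot f\right].$$
The second form follows from $m\cosh u/2\pi=\cK*\rho+\bar\rho$, together with (\ref{BA}) and (\ref{f1}).

The products $\rho\,\epsilon_R^-$ and $\bar\rho\,\epsilon_R^+$ on the right edge are supported between the Fermi points of the two theories, where $\epsilon_R$ vanishes linearly. They are of second order in $e^{-hB}$. At first order only the last term of (\ref{f2}) contributes, once from each edge. Using (\ref{rho}) and $\sigma(u)\simeq\frac h{2\pi}e^{-h|u|/2}$,
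\begin{equation}
D\simeq\frac1{2\pi}m\partial_m\int du\;\epsilon_R^-\cdot\cI\,\sigma*\epsilon_L^-
\simeq\frac{2}{\pi eh}\,m\partial_m\;\hat Q(-\tfrac12)\cdot\cI\,\hat Q(-\tfrac12).
\label{D}
\end{equation}
In the last step I used (\ref{PQ}), which gives $\hat\epsilon^-(-\frac12)=\sqrt{8\pi/e}\;\hat Q(-\frac12)$.

This quadratic form is an area. Let $Z(z)=\int_0^zz^{-1/2}d\varphi$, which has a finite limit at infinity. By Stokes' theorem, the integral of $|Z'|^2$ over the upper half plane equals $\int\re Z\cdot d\,\im Z$ along the real axis. On the negative axis the integrand vanishes, because $\re Z$ lies in the span of the roots whose cuts have begun, while $d\,\im Z$ is orthogonal to them. On the positive axis $d\,\im Z=-\sum_{\eta_a=1}\alpha_a\,z^{-1/2}dQ_a$, and $\alpha_a\cdot\re Z=\frac12\hat P_a(-\frac12)$ for $z>z_a$. The integral is thus $-\frac14\sum_{\eta_a=1}\hat P_a\hat Q_a$. At $s=-\frac12$, (\ref{edge}) reads $\hat P=-\cI\hat Q$. Including the lower half plane,
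$$\hat Q\cdot\cI\hat Q=4\int\frac{d^2z}{|z|}\,|\varphi'(z)|^2=4\,(\lambda/e)^h\,\cJ(Y).$$
Here, with $U_r$ normalized by (\ref{norm}),
\begin{equation}
\cJ(A)=\int\frac{d^2\zeta}{|\zeta|}\left|\frac{d\varphi}{d\zeta}\right|^2,\qquad U_j(\varphi)=U_j(A)+\delta_{jr}\,\zeta .
\label{J}
\end{equation}
This function is positive and homogeneous of degree $2-h$. For $SU(N)$ the components of $\varphi$ are the solutions of $\prod_i(X-A_i)=\pm\zeta$, and (\ref{J}) reduces to (\ref{JN}).

At leading order $m\partial_m$ in (\ref{D}) gives a factor $h$. Substituting (\ref{match}) and (\ref{lambda}),
\begin{equation}
D(A)\simeq\frac8{\pi e}\,(\lambda/e)^h\cJ(Y)\simeq\frac{4h^2}{\pi^2}\,e^{-1-h/2}\,\Lambda^hL^{1-h/2}\,\cJ(A).
\label{Dfinal}
\end{equation}
The only free constant was used up in (\ref{lambda}), so (\ref{Dfinal}) is an unambiguous prediction of the two $S$ matrices.

\section{Matching the instanton contribution}

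I now compute the dependence on $\theta$ from the action (\ref{action}), without using integrability. If ${\cal N}$ is the one-instanton amplitude per unit area, its contribution to the energy is $-{\cal N}\cos\theta$. Thus $E_\pi-E_0\simeq2{\cal N}$.

\subsection{The instanton measure}

An instanton is a conformal map of degree one onto a sphere conjugate to those of section 2. Its action is $2\pi/g$. Let $w$ be the complex coordinate whose real and imaginary parts are space and Euclidean time. Far from its center $w_0$, the field differs from its vacuum value by $\re[v/(w-w_0)]$, with $v$ in the complexification of $\mathfrak p$. For the sphere of the root $\alpha$,
\begin{equation}
v=c\,\big(\alpha/\sqrt2\mp i\,p_\alpha\big),
\label{valpha}
\end{equation}
and the size of the instanton is $\varrho=|v|/2=|c|/\sqrt2$. The $H$-rotations of these vectors fill a cone $\cO$, the minimal nilpotent orbit of the complexified group $H_{\bf C}$. At the point (\ref{valpha}) its tangent space is spanned by $v$ and by one vector $p_\beta\pm ip_{\alpha-\beta}$ for each pair of roots. I call the coefficients of the latter $c_\beta$. The cone has complex dimension $h-1$, and its volume element at this point is $dV=d^2c\,\prod'd^2c_\beta$.

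The fluctuations decompose under the $su(2)$ of the instanton. The singlets are free. The triplet gives one complex field of monopole number $k=2$, and the doublets give $h-2$ complex fields with $k=1$. After mapping the plane to the unit sphere, the fluctuation operator for each is $-\nabla^2-k/2$. These are the operators met in the $CP^{h-1}$ model \cite{FFS}; I give the result in the scheme needed here.

The eigenvalues are $l(l+k+1)$ with $l\ge0$ and multiplicity $2l+k+1$. At one loop the $\overline{\rm MS}$ scheme agrees with zeta-function regularization, which gives
$$\frac{\det'_k}{\det'_0}=\mu^k\,e^{k(k+2)/2}\prod_{l=1}^{k+1}l^{\,k+1-2l}.$$
The zero modes are $\sum_{j=0}^ka_jw^j(1+|w|^2)^{-k/2}$, and the $j$th has squared norm $N_j=4\pi\,j!\,(k-j)!/(k+1)!$. Each contributes $\mu^2N_j\,d^2a_j/2\pi g$. The mode $a_k$ changes the field at infinity, and is divided by the constant mode of the vacuum, whose squared norm is $4\pi$. Relative to the vacuum, the two kinds of field then give
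$$k=1:\quad\frac{2\mu}{e^{3/2}g}\,d^2a_0,\qquad\qquad k=2:\quad\frac{4\mu^2}{e^4g^2}\,d^2a_0\,d^2a_1 .$$

A constant cutoff $\mu$ on the plane corresponds to the local cutoff $\mu(\varrho^2+|w|^2)/2\varrho$ on the sphere. The $k$-dependent part of the conformal anomaly is uniform on the sphere, so $\mu$ above must be replaced by the geometric mean of the local cutoff. This mean is $e\mu\varrho/2$. Comparing the zero modes with variations of $v/(w-w_0)$ gives $d^2a_0=d^2c_\beta/\varrho^2$ for $k=1$, and $d^2a_0\,d^2a_1=2\,d^2c\,d^2w_0/\varrho^4$ for $k=2$. The measure is therefore
\begin{equation}
2\,e^{-1-h/2}\,(\mu/g)^h\,e^{-2\pi/g}\;d^2w_0\,\frac{dV}{\varrho^h}.
\label{measure}
\end{equation}

Now turn on the field. The Euclidean action acquires the term $(i/g)\int d^2x\,A\cdot J_\tau$, where $J$ is the Noether current. Far from the instanton, $J$ is the gradient of the field. The integral of $J_\tau$ over space is conserved, and it vanishes for the profile $\re(v/w)$. However, the integral of the profile itself over space jumps by $2\pi\,\im v$ between early and late times. In a large periodic box, the Cartan part of this jump must be undone by a uniform drift of the Goldstone fields. The drift costs no kinetic action in the infinite-volume limit, but through the linear term it gives the phase
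\begin{equation}
\exp\big(2\pi i\,\im(A\cdot v)/g\big).
\label{phase}
\end{equation}
Its sign is immaterial, since $\cO$ is invariant under $v\to-v$. For the sphere model, where the instanton is a vortex-antivortex pair \cite{BS}, (\ref{phase}) is the usual Berry phase of such a pair at finite density.

This phase cuts off the integral over sizes. A stationary point of $A\cdot v$ on $\cO$ would require $[A,v]=0$, which is impossible for generic $A$ and nilpotent $v\neq0$. The integral thus comes from $\varrho\lesssim g/|A|$. At such sizes the $A^2$ term in the action, and the distortion of the instanton by the field, change the action by $O(A^2\varrho^2g^{-1}\ln|A\varrho|)=O(g\ln g)$. They can be neglected. Define the oscillatory integral
\begin{equation}
\cF(A)=\int_{\cO}\frac{dV}{\varrho^h}\;e^{2\pi i\,\im(A\cdot v)} ,
\label{F}
\end{equation}
which converges at small $\varrho$ for $h>2$ and is homogeneous of degree $2-h$. By (\ref{running}), $\mu^he^{-2\pi/g}\simeq\Lambda^hL^{-1-h/2}$ and $1/g\simeq hL/2\pi$. Combining (\ref{measure}) and (\ref{phase}) gives
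\begin{equation}
E_\pi(A)-E_0(A)\simeq\frac{h^2}{\pi^2}\,e^{-1-h/2}\,\Lambda^hL^{1-h/2}\,\cF(A).
\label{inst}
\end{equation}

\subsection{Comparing the two results}

The powers of $\Lambda$, $L$ and $e$ in (\ref{inst}) are those of (\ref{Dfinal}). The two results agree completely if
\begin{equation}
\cF(A)=4\,\cJ(A).
\label{identity}
\end{equation}

For $SU(N)$ this is a short computation. The cone consists of the matrices $v=qq^T$, where $q\in{\bf C}^N$ is defined up to sign and obeys $q^Tq=0$. One has $\varrho=|q|^2/2$ and $dV=8|q|^{2N}\delta^2(q^Tq)\,d^{2N}q$. Writing the delta function as a Fourier integral,
$$\cF=4\cdot2^N\int d^2X\prod_{i=1}^N\int d^2q_i\;e^{2\pi i\,\im[(A_i-X)q_i^2]}=4\int\frac{d^2X}{\prod_i|X-A_i|}.$$

For general $G$, note that (\ref{J}) and (\ref{F}) define single-valued Weyl-invariant functions of generic {\it complex} $A$. Both are multiplied by $|t|^{2-h}$ under $A\to tA$. I show that they obey the same differential equations and have the same singularities, and then that this forces them to be equal.

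The Riemann bilinear relations express $\cJ$ as a Hermitian form in the periods of $\zeta^{-1/2}d\varphi$. These periods obey (\ref{twisted}) with $s=-\frac12$, by the argument given below that equation. Hence so does $\cJ$, with holomorphic derivatives.

To treat $\cF$, observe that $dV/\varrho^h$ is invariant under $H_{\bf C}$. It is enough to check this at the point (\ref{valpha}). There only the generator $ik_\alpha$ changes $\varrho$ or $dV$ to first order. It has weight $1$ on $c$ and weight $\frac12$ on each $c_\beta$, so $dV$ scales as $\varrho^{2+(h-2)}$, as required. Thus $\cF$ extends to an $H_{\bf C}$-invariant function near $A$ in the complexification of $\mathfrak p$. For any such function, $(p_\beta\cdot\partial)^2\cF=(\beta\cdot A)^{-1}\beta\cdot\partial\cF$.

Every $v\in\cO$ obeys $[v,\xi]\cdot[v,\xi]+2(v\cdot\xi)^2=0$ for all $\xi\in\mathfrak p$, as one checks at (\ref{valpha}) on the triplet, doublets and singlets. For $\xi$ in the Cartan subalgebra this reads
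\begin{equation}
2(\xi\cdot v)^2+\sum_{\beta>0}(\beta\cdot\xi)^2\,(p_\beta\cdot v)^2=0 .
\label{quadric}
\end{equation}
Inserting (\ref{quadric}) under the integral (\ref{F}) gives precisely (\ref{twisted}) with $s=-\frac12$. Both $\cF$ and $\cJ$ are real, so they obey the conjugate equations as well.

Now let $A$ approach a general point of the wall $\alpha\cdot A=0$. By (\ref{norm}), $|d\varphi/d\zeta|^2\simeq1/(2\Pi_\alpha|\zeta|)$ for small $|\zeta|\gg|\alpha\cdot A|^2\Pi_\alpha$. Therefore
$$\cJ=\frac{2\pi}{\Pi_\alpha}\ln\frac1{|\alpha\cdot A|}+O(1).$$
On the wall the phase in (\ref{F}) becomes stationary along the two complex lines (\ref{valpha}), and nowhere else. Near them, the bilinear form of (\ref{quadric}) evaluated on $\alpha$ and $A$ gives $A\cdot v\simeq-\sum'(\beta\cdot A)\,c_\beta^2/(\sqrt2\,c)$. Each Gaussian integral over a $c_\beta$ then equals $\varrho/|\beta\cdot A|$. What remains on each line is $\int d^2c/\varrho^2=4\pi\int d\varrho/\varrho$, which is cut off at $\varrho\sim1/|\alpha\cdot A|$. Therefore
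\begin{equation}
\cF=\frac{8\pi}{\Pi_\alpha}\ln\frac1{|\alpha\cdot A|}+O(1),
\label{Fwall}
\end{equation}
and $R=\cF-4\cJ$ has no logarithm at any wall.

Finally, write $R=\sum_iF_i\overline{G_i}$ with as few terms as possible, where the $F_i$ and $G_i$ are solutions of (\ref{twisted}) of degree $1-h/2$. The system (\ref{twisted}) is a flat connection for the gradient of $F$. Its residue on a wall has the eigenvalue $2s=-1$ once, and is otherwise zero. Near a general point of the wall there are thus $r-1$ holomorphic solutions, and one of the form $V\ln(\alpha\cdot A)+\hbox{holomorphic}$, where $V$ is a holomorphic solution which does not vanish on the wall.

Because $R$ is single valued, the last solution can enter only through a multiple of $|V|^2\ln|\alpha\cdot A|$. This multiple has just been shown to vanish. The span of the $F_i$ is determined by $R$, so it is preserved by analytic continuation, and its elements are holomorphic across every wall. They are then single valued, and by Hartogs' theorem entire. An entire function of negative degree is zero. Hence $R=0$, which proves (\ref{identity}).

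The $S$ matrices (\ref{Spi}) and (\ref{S0}) therefore differ by exactly the reversal of the sign of the instanton, to this order. Moreover (\ref{inst}) tends to zero at large $A$, so the constant in (\ref{diff}) must be $E_0(0)-E_\pi(0)$. This gives (\ref{vac}). It is positive, as positivity of the Euclidean measure requires \cite{VW}.

The sphere provides one more check. For $h=2$ the integral over sizes is logarithmic, and the field removes the range between $1/|A|$ and $1/\Lambda$. To logarithmic accuracy, (\ref{inst}) and (\ref{Fwall}) then give the term $16\Lambda^2L\cos\theta/\pi e^2$ in $E_\theta(A)-E_\theta(0)$. This is the leading real exponential correction obtained from the Bethe ansatz in \cite{MMR}.

\section{Flows when $\theta=\pi$}

The preceding tests involve only highest-weight states. The rest of each multiplet is tested by the central charges, which were found for the classical series in \cite{F2}. The computation can be done for all $G$ at once.

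Diagonalizing the scattering of particles in $W_k^a$ introduces strings of magnons of lengths $j\ge1$ on each node. With the string hypothesis, the densities obey \cite{ORW,KR}
$$\bar\rho=\frac{m\cosh u}{2\pi}-\cK\rho-\sum_la_{kl}\,\rho_l,\qquad
\bar\rho_j=a_{jk}\,\rho-C\sum_la_{jl}\,\rho_l .$$
Here $a_{jl}=(e^{-|j-l||x|}-e^{-(j+l)|x|})/2\sinh|x|$ is the inverse of the matrix $2\cosh x\,\delta_{jl}-\delta_{j,l+1}-\delta_{j,l-1}$. At $\theta=0$ one has $k=2$, and (\ref{K}) gives $C\cK+a_{22}=2\cosh x$. Solving for the $\rho_l$, the equations become
$$\bar\rho+C^{-1}(2\cosh x\,\rho-\bar\rho_2)=\frac{m\cosh u}{2\pi},\qquad
\rho_j+C^{-1}(2\cosh x\,\bar\rho_j-\bar\rho_{j-1}-\bar\rho_{j+1}-\delta_{j2}\,\rho)=0,$$
with $\bar\rho_0=0$. The magnons form a half-infinite chain, and the particle is attached to its second node. This is the diagram $D_\infty$.

At $\theta=\pi$ there are two kinds of particle with $k=1$. Since $e^{|x|}+a_{11}=2\cosh x$ and $a_{11}-e^{-|x|}=0$, both are attached to the first node and not to each other. The diagram is again $D_\infty$, now with the left and right movers on the two ends of the fork.

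Both systems are thus encoded on a product of two Dynkin diagrams \cite{QRT}. As in \cite{F2}, I truncate $D_\infty$ to $D_n$ and let $n\to\infty$. The central charges are differences of sums of Rogers dilogarithms of the constant filling fractions. For the product of $G$ with a simply-laced diagram $\Gamma$ of rank $r'$ and Coxeter number $h'$, the sum in units of $\pi^2/6$ is $c(\Gamma)=rr'h'/(h+h')$ \cite{Nak}. At high energy both theories have
$$c_{UV}=\lim_{n\to\infty}[c(D_n)-c(A_{n-1})]=r\lim_{n\to\infty}\left[\frac{n(2n-2)}{h+2n-2}-\frac{n(n-1)}{h+n}\right]=\frac{r(h+2)}2 .$$
This is the dimension of $G/H$. At low energy the massless theory has
$$c_{IR}=\lim_{n\to\infty}[c(A_{n-1})-c(A_{n-2})]=r .$$
In this limit the left and right movers decouple, and (\ref{Spi}) reduces to the massless limit of the Gross-Neveu $S$ matrix, which describes the $G_1$ WZW model. Its central charge is indeed $r$. The three new flows at $\theta=\pi$ are
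\begin{align*}
E_6/Sp(8)&\ \to\ (E_6)_1,& c&=42\to6,\\
E_7/SU(8)&\ \to\ (E_7)_1,& c&=70\to7,\\
E_8/SO(16)&\ \to\ (E_8)_1,& c&=128\to8 .
\end{align*}

These flows are consistent with the symmetries. In a basis where the involution is complex conjugation, the sigma-model field is $\Phi=\Omega\Omega^T$, and it is natural to identify it with the WZW field. For $E_6$ the relevant primary fields then transform as ${\bf27}\otimes{\bf27}$ and its conjugate, which contain no singlet. For $E_7$ the product ${\bf56}\otimes{\bf56}$ contains one singlet, but it is odd under the symmetry $\Phi\to-\Phi$. For $E_8$ the identity is the only primary field. In each case the leading allowed perturbation is the marginal current-current operator.

\section{Conclusions}

I have given $S$ matrices at $\theta=0$ and $\pi$ for the sigma model on the symmetric space of maximal rank of each simply-laced group. They reproduce the one-loop energy in every generic direction of the background field, and the ultraviolet central charge. Their difference reproduces the one-instanton amplitude, including its coefficient and its dependence on all $r$ components of the field. The last test ties the flow to $G_1$ directly to the theta term, both for the exceptional models and for the two series of \cite{F1}.

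The reduction to the curve (\ref{curve}) used only that the kernel is a scalar function times $C^{-1}$, so the method should also apply to the principal chiral and Gross-Neveu models in a general field. It does not cover groups with roots of two lengths. In particular, nothing here decides the conjecture of \cite{F1} for $Sp(2N)/U(N)$.

\end{document}
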